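\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\bd}{\partial\D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cb}{\mathrm{C}\beta\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf{1}}
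\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A Dimension Formula for the Spectral Measure\\ of Random Verblunsky Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral measure of the Circular $\beta$-Ensemble has dimension $1-2/\beta$ when $\beta\ge2$. Simon, and later Alberts and Normand, obtained this value for classes of random Verblunsky coefficients with $\E|\alpha_k|^2\sim 2/(\beta k)$. We show that it is one instance of a general formula. Let $A_n=\sum_{k\le n}\prod_{j<k}(1-|\alpha_j|^2)$. If the coefficients have independent uniform phases and \emph{arbitrary} moduli, then the exact Hausdorff and packing dimensions of the measure are the lower and upper limits of $\log A_n/\log n$. Moreover, the mass of a typical arc agrees with the Christoffel function up to a factor that is tight uniformly over all moduli. The Hausdorff dimension formula also holds with no symmetry at all, for independent centered coefficients with $\E|\alpha_k|^2=O(1/k)$. This requires neither higher moments nor averaging over boundary conditions.
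\end{abstract}

\section{Introduction}

\subsection{The Circular $\beta$ ensemble and random Verblunsky coefficients}

Probability measures of infinite support on the unit circle $\bd$ are in bijection with sequences $(\alpha_k)_{k\ge0}$ in the open disk $\D$, their \textbf{Verblunsky coefficients}. The measure $\mu$ attached to a sequence is the spectral measure of a five-diagonal unitary operator, the CMV matrix. Killip and Nenciu \cite{KN} found that the Circular $\beta$-Ensemble ($\cb$) is modeled by CMV matrices whose coefficients are independent and rotation invariant, with
\begin{equation}\label{eq:cbe}
|\alpha_k|^2\sim\operatorname{Beta}\bigl(1,\tfrac\beta2(k+1)\bigr).
\end{equation}
For $\beta\ge2$, Chhaibi and Najnudel \cite{CN} identified the resulting measure $\mu$ as a normalized Gaussian multiplicative chaos. Its dimension is $1-2/\beta$.

That identification depends on the exact law \eqref{eq:cbe}, but the dimension does not. Simon \cite[Theorem 12.7.7]{Simon}, adapting work of Kiselev, Last and Simon \cite{KLS}, treats independent coefficients with
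\[
\E\alpha_k=\E\alpha_k^2=0,\qquad \E|\alpha_k|^2\sim\frac{2}{\beta k},\qquad |\alpha_k|\le\min(1-c,Ck^{-1/2}).
\]
He obtains the dimension $1-2/\beta$ for the measure with coefficients $(\lambda\alpha_k)$, for Lebesgue almost every boundary condition $\lambda\in\bd$. Alberts and Normand \cite[Theorem 1.4]{AN} gave a probabilistic proof for rotation invariant coefficients with the same variance, replacing the uniform bound by $\E|\alpha_k|^3=o(1/k)$ (but see Example \ref{ex:barrier}). Both proofs rest on the Jitomirskaya--Last inequalities \cite{JL}. Exact dimensions are also known for particular sparse Schr\"odinger operators \cite{JL,Zlatos}. Each of these results concerns one prescribed profile of disorder. Our aim is a formula that is valid for every profile.

\subsection{Results}

Let $Q$ be the law of $(\alpha_k)$ and $\E$ its expectation. We work under \emph{either one} of the following assumptions.

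\begin{assumption}\label{as:phase}
$\alpha_k=r_ke^{i\omega_k}$, where $(r_k)$ is any deterministic or random sequence in $[0,1)$, and the $\omega_k$ are i.i.d.\ uniform on $[0,2\pi)$ and independent of $(r_k)$.
\end{assumption}

\begin{assumption}\label{as:cent}
The $\alpha_k\in\D$ are independent, $\E\alpha_k=o(1/k)$ and $\E|\alpha_k|^2=O(1/k)$.
\end{assumption}

The first assumption covers every independent rotation invariant sequence. The second allows real, discrete and asymmetric laws.

\subsubsection{The dimension formula}

\begin{definition}
A measure has \emph{exact Hausdorff dimension} $d$ if some Borel set of Hausdorff dimension $d$ carries it, while all Borel sets of smaller dimension are null. \emph{Exact packing dimension} is defined in the same way.
\end{definition}

We identify $\bd$ with $\R/2\pi\mathbb{Z}$ and write $I_r(\theta)=[\theta-r,\theta+r]$. Set
\[
A_n=\sum_{k=0}^n\prod_{j<k}(1-|\alpha_j|^2),\qquad
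d_-=\liminf_{n\to\infty}\frac{\log A_n}{\log n},\qquad
d_+=\limsup_{n\to\infty}\frac{\log A_n}{\log n}.
\]

\begin{theorem}\label{th:main}
Under Assumption \ref{as:phase} or Assumption \ref{as:cent}, the measure $\mu$ almost surely has exact Hausdorff dimension $d_-$. More precisely, consider the relation
\begin{equation}\label{eq:law}
\mu(I_{1/n}(\theta))=\frac{n^{o(1)}}{A_n},\qquad n\to\infty.
\end{equation}
\begin{enumerate}[(i)]
\item Under Assumption \ref{as:phase}, almost surely \eqref{eq:law} holds for $\mu$-a.e.\ $\theta$, and $\mu$ has exact packing dimension $d_+$.
\item Under Assumption \ref{as:cent}, the same is true almost surely on the event $\{d_->0\}$.
\end{enumerate}
\end{theorem}

At the variance of the $\cb$ we obtain a necessary and sufficient condition for the value $1-2/\beta$.

\begin{corollary}\label{cor:beta}
Let the $\alpha_k$ be independent with $\E\alpha_k=o(1/k)$ and $\E|\alpha_k|^2\sim2/(\beta k)$. The following hold almost surely. If $\beta\le2$, then $\mu$ has exact Hausdorff dimension $0$. If $\beta>2$, its exact Hausdorff dimension is at most $1-2/\beta$, with equality if and only if
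\begin{equation}\label{eq:iff}
\sum_{k<n}\bigl(-\log(1-|\alpha_k|^2)-|\alpha_k|^2\bigr)=o(\log n).
\end{equation}
In that case the exact packing dimension is also $1-2/\beta$. Condition \eqref{eq:iff} holds if $\E|\alpha_k|^3=o(1/k)$ and $\sup_k|\alpha_k|<1$ almost surely.
\end{corollary}

Thus the rotation invariance in \cite{AN} is unnecessary, and so are the condition $\E\alpha_k^2=0$ and the averaging over $\lambda$ in \cite{Simon}. In Section \ref{sec:ex} we show that Theorem \ref{th:main} becomes false if Assumption \ref{as:cent} is weakened to allow $\E\alpha_k=O(1/k)$, or if its variance condition is deleted. We do not determine the slowest admissible decay of the variance, nor the packing dimension under Assumption \ref{as:cent} when $d_-=0$.

\subsubsection{The mass of a typical arc}

For uniform phases the factor $n^{o(1)}$ in \eqref{eq:law} can be identified up to a tight random variable. Let $\vphi_k$ be the orthonormal polynomials of $\mu$ and put
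\[
K_n(\theta)=\sum_{k=0}^n|\vphi_k(e^{i\theta})|^2,
\]
so that $1/K_n$ is the \textbf{Christoffel function}. As in \cite{AN}, let $\rmd\P=\rmd Q\,\rmd\mu(\theta)$ be the joint law of the coefficients and a point sampled from $\mu$.

\begin{theorem}\label{th:sharp}
There is an absolute constant $C$ such that, under Assumption \ref{as:phase}, the variables $R_n=K_n(\theta)\,\mu(I_{1/n}(\theta))$ satisfy
\[
\E_\P\bigl[R_n+R_n^{-1}\bigr]\le C\qquad\text{for all }n\ge1.
\]
\end{theorem}

Under $\P$, and given the moduli, $K_n$ is the exponential functional of an explicit walk with independent increments. Fine properties of $\mu$ can therefore be read off from classical fluctuation theory. Here is an example.

\begin{corollary}\label{cor:BM}
Suppose that Assumption \ref{as:phase} holds and that, for some $\beta>0$, almost surely $\sum_k r_k^4<\infty$ and $\sum_{k<n}r_k^2=\frac2\beta\log n+O(1)$. Then, on an extension of the probability space of $\P$, there is a standard Brownian motion $W$ such that almost surely
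\[
\log\mu(I_{e^{-t}}(\theta))=-\max_{0\le s\le t}\Bigl\{\Bigl(1-\frac2\beta\Bigr)s+\frac{2}{\sqrt\beta}W_s\Bigr\}+O(\log t),\qquad t\to\infty.
\]
\end{corollary}

This includes \eqref{eq:cbe} for every $\beta>0$. For instance, let $\beta=2$ and $h(e^{-t})=\exp(-\sqrt t\,\psi(t))$, where $\psi>0$ is nonincreasing and $t^{1/4}\psi(t)$ is nondecreasing. Hirsch's test for the maximum of Brownian motion \cite{Hirsch,Revesz} shows that $\limsup_{r\to0}\mu(I_r(\theta))/h(r)$ is $0$ or $\infty$ according as $\int^\infty\psi(t)\,\rmd t/t$ converges or diverges. For critical Liouville quantum gravity in the plane, a dichotomy of this kind is due to Biskup, Gufler and Louidor \cite{BGL}.

\subsection{Outline}

Our proofs use neither the Jitomirskaya--Last inequalities nor second kind polynomials. Section \ref{sec:OPUC} collects deterministic facts, the most important being that the Christoffel function has total variation at most $2$. Section \ref{sec:phase} treats uniform phases, by combining the size-biasing of \cite{AN} with a unitary version of Minami's determinant estimate \cite{Minami}. Section \ref{sec:cent} treats Assumption \ref{as:cent}. There the martingale behind size-biasing is no longer exact, and we use the variation bound to show that its errors cancel outside a deterministic set of dimension zero. Section \ref{sec:ex} contains the proof of Corollary \ref{cor:beta} and the counterexamples.

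\section{Background on OPUC and Christoffel Functions}\label{sec:OPUC}

Nothing in this section is random. We regard functions on $\bd$ as functions of $\theta$, and write $\nu(f)=\int f\,\rmd\nu$.

\subsection{Orthogonal Polynomials}

The facts in this subsection can be found in \cite[Sections 1.5, 1.7 and 2.2]{Simon}. The monic orthogonal polynomials $\Phi_n$ and their reversals $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ satisfy
\begin{equation}\label{eq:szego}
\begin{pmatrix}z\Phi_{n+1}\\ \Phi_{n+1}^*\end{pmatrix}
=\begin{pmatrix}z&-z\bar\alpha_n\\-\alpha_n&1\end{pmatrix}
\begin{pmatrix}z\Phi_{n}\\ \Phi_{n}^*\end{pmatrix}.
\end{equation}
Put $\ell_k=-\log(1-|\alpha_k|^2)$ and $L_n=\sum_{k<n}\ell_k$. Then $\mu(|\Phi_n|^2)=e^{-L_n}$ and $A_n=\sum_{k\le n}e^{-L_k}$. Note that $A_n/(n+1)$ is nonincreasing.

The \textbf{Bernstein--Szeg\H{o} measure} $\rmd\mu_n=|\vphi_n|^{-2}\rmd\theta/2\pi$ is a probability measure that agrees with $\mu$ on trigonometric polynomials of degree at most $n$. By Jackson's approximation theorem,
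\begin{equation}\label{eq:jackson}
|\mu(f)-\mu_n(f)|\le C\operatorname{Lip}(f)/n.
\end{equation}
The function $B_n=z\Phi_n/\Phi_n^*$ is a Blaschke product of degree $n+1$. We write $B_n(e^{i\theta})=e^{iu_n(\theta)}$ with $u_n$ smooth, and set
\[
a_n(\theta)=\alpha_ne^{iu_n(\theta)},\qquad P(a)=\frac{1-|a|^2}{|1-a|^2}.
\]
Then $\Phi_{n+1}^*=(1-a_n)\Phi_n^*$ on $\bd$, so $\rmd\mu_{n+1}=P(a_n)\,\rmd\mu_n$. The Christoffel--Darboux formula gives $u_n'=K_n/|\vphi_n|^2$, that is,
\begin{equation}\label{eq:CD}
\rmd\mu_n=\frac{u_n'}{K_n}\frac{\rmd\theta}{2\pi}.
\end{equation}
For $\zeta\in\bd$, the \textbf{Szeg\H{o} quadrature} places mass $1/K_n$ at each of the $n+1$ solutions of $B_n=\zeta$. It also agrees with $\mu$ on trigonometric polynomials of degree at most $n$. In particular it has total mass one, so by \eqref{eq:CD}
\begin{equation}\label{eq:unif}
\text{$B_n$ is uniformly distributed on $\bd$ under $\mu_n$.}
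\end{equation}

\subsection{Centered Variables}

Define $M_n=\log|\vphi_n|^{-2}-L_n$ and $V_n=\log(K_n/A_n)$. Then
\[
M_n=\sum_{k<n}\xi(a_k),\qquad \xi(a)=2\log\frac{1-|a|^2}{|1-a|}.
\]
The fraction in $\xi$ lies between $1-|a|$ and $1+|a|$. Also, $e^{V_{n+1}}$ is a convex combination of $e^{V_n}$ and $e^{-M_{n+1}}$. Hence
\begin{equation}\label{eq:apriori}
|M_n|\le2L_n+2n,\qquad V_0=0,\qquad V_{n+1}\le\max(V_n,-M_{n+1}).
\end{equation}
The substitution $e^{iu}=(e^{iv}+r)/(1+re^{iv})$, which is the coupling used in \cite{AN}, turns $P(re^{iu})\,\rmd u$ into $\rmd v$ and $\xi(re^{iu})$ into $2\log|1+re^{iv}|$. Writing $\langle\cdot\rangle_r$ for the average over the circle $|a|=r$, we get for all $r\in[0,1)$
\begin{equation}\label{eq:mom}
\langle P\rangle_r=1,\qquad\langle\xi P\rangle_r=0,\qquad
\langle\xi^2P\rangle_r=2\sum_{j\ge1}\frac{r^{2j}}{j^2}\le4r^2,\qquad
\langle\xi^4P\rangle_r\le Cr^4.
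\end{equation}

\subsection{Variation of the Christoffel Function}

Let $\cI_n$ be a partition of $\bd$ into $7n$ equal arcs, each therefore of length less than $1/n$. The first bound below comes from the classical Chebyshev--Markov--Stieltjes argument, adapted to the circle.

\begin{lemma}\label{lem:BV}
For every sequence of coefficients and every $n\ge1$,
\[
\int_0^{2\pi}|(1/K_n)'|\,\rmd\theta\le2,\qquad
\int_0^{2\pi}\frac1{K_n}\frac{\rmd\theta}{2\pi}\le\frac1{n+1},\qquad
\sum_{I\in\cI_n}\sup_I\frac1{K_n}\le9.
\]
\end{lemma}

\begin{proof}
For a Szeg\H{o} quadrature $\nu$ with $n+1$ nodes, let $F_\nu$ be the distribution function of its periodic lift to $\R$, normalized so that $F_\nu(x)-x/2\pi$ has mean zero. If $\tilde\nu\neq\nu$ is a second such quadrature, then $H=F_\nu-F_{\tilde\nu}$ is a periodic step function with $2n+2$ jumps, orthogonal to all trigonometric polynomials of degree at most $n$. Its $2n+2$ values must be nonzero and alternate in sign. Otherwise a nonzero trigonometric polynomial $p$ of degree at most $n$ could be chosen with $pH\ge0$, contradicting orthogonality. At a node $x$ of $\nu$ the jump of $H$ is upward, and therefore
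\[
F_\nu(x-)\le F_{\tilde\nu}(x\pm)\le F_\nu(x+).
\]
This is also true if $\tilde\nu=\nu$.

Let $\nu_x$ be the quadrature with a node at $x$, and set $\pi_\pm(x)=F_{\nu_x}(x\pm)$. For $x<y$ we obtain
\[
\pi_+(x)\le F_{\nu_x}(y+)\le\pi_+(y),\qquad \pi_-(x)\le F_{\nu_y}(x-)\le\pi_-(y).
\]
So $\pi_\pm$ are nondecreasing, and each increases by $1$ over a period. Since $1/K_n=\pi_+-\pi_-$, the first bound follows. The second follows from $1/K_n\le(n+1)^{-2}\sum_{k\le n}|\vphi_k|^{-2}$. For the third, bound the supremum on each arc by the average plus the variation.
\end{proof}

\begin{lemma}\label{lem:BV2}
For $n\ge2$ and any interval $J\subset\R$ of length one,
\[
\int_{\{M_n\in J\}}\frac{|M_n'|}{K_n}\,\rmd\theta\le C\log n,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $y=|\vphi_n|^2/K_n\in(0,1]$. For an integer $m\ge1$, the function $K_n(1+my)$ is the function $K_{n+m}$ of the sequence $(\alpha_0,\dots,\alpha_{n-1},0,0,\dots)$. Its reciprocal therefore has variation at most $2$. Differentiating it and using Lemma \ref{lem:BV} once more gives
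\[
\int\frac{my}{(1+my)^2}\,\frac{|(\log y)'|}{K_n}\,\rmd\theta\le4.
\]
Taking $m=2^j$, we see that $|(\log y)'|/K_n$ has integral at most $18$ over each set $\{2^{-j-1}<y\le2^{-j}\}$. Now $\log y=-M_n-L_n-\log K_n$, so $\{M_n\in J,\ K_n\le n\}$ meets only $O(\log n)$ of these sets. Also $|M_n'|/K_n\le|(\log y)'|/K_n+|(1/K_n)'|$. This handles the region $K_n\le n$.

The region $K_n>n$ contributes at most $n^{-1}\int_{\{M_n\in J\}}|M_n'|\,\rmd\theta\le2$, because $|\vphi_n|^2$ is constant or takes each value at most $2n$ times.
\end{proof}

\subsection{Dimension Theory}\label{sec:dim}

We use the following standard facts \cite[Chapters 2 and 10]{Falconer}. Suppose that the lower limit of $\log\mu(I_r(\theta))/\log r$ as $r\to0$ equals $d$ for all $\theta$ in a Borel set $S$. Then $S$ has Hausdorff dimension at most $d$, and its Borel subsets of dimension less than $d$ are $\mu$-null. The same holds for the upper limit and packing dimension. At a point where \eqref{eq:law} holds, these two limits are $d_-$ and $d_+$.

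\section{Verblunsky Coefficients with Uniform Phases}\label{sec:phase}

In this section Assumption \ref{as:phase} is in force. By conditioning, we may take the moduli $r_k$ to be deterministic.

\subsection{A Determinant Estimate for CMV Matrices}

Let $\Theta(\alpha)=\bigl(\begin{smallmatrix}\bar\alpha&\rho\\\rho&-\alpha\end{smallmatrix}\bigr)$, where $\rho=(1-|\alpha|^2)^{1/2}$. The CMV matrix is $\mc=\mathcal{L}\mathcal{M}$, with
\[
\mathcal L=\Theta(\alpha_0)\oplus\Theta(\alpha_2)\oplus\cdots,\qquad
\mathcal M=1\oplus\Theta(\alpha_1)\oplus\Theta(\alpha_3)\oplus\cdots.
\]
It represents multiplication by $z$ in an orthonormal basis of $L^2(\mu)$ whose $k$th element has modulus $|\vphi_k|$ on $\bd$ \cite[Section 4.2]{Simon}. For an operator $H$ on $\ell^2(\{0,1,\dots\})$ and $k\ge1$, let $[H]_k$ be its $2\times2$ principal submatrix with indices $0$ and $k$.

The next lemma is an analogue of Minami's estimate \cite{Minami}. Its first step relates random phases in a CMV matrix to a random diagonal factor, an idea that appears in \cite{HJS}.

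\begin{lemma}\label{lem:minami}
If $I$ is an arc of length at most $5/n$ and $k\ge1$, then $\E\det[\one_I(\mc)]_k\le C/n^2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $D=\diag(d_j)$ be a deterministic diagonal unitary. Define $X=\diag(x_j)$ and $Y=\diag(y_j)$ by $x_0=y_0=1$ and
\[
(x_{j+1},y_{j+1})=\begin{cases}(d_{j+1}y_j,\ \bar d_jx_j),& j\text{ even},\\(y_j,\ x_j),& j\text{ odd}.\end{cases}
\]
For $s,t\in\bd$ we have $\diag(s,t)\Theta(\alpha)\diag(\bar t,\bar s)=\Theta(\bar st\alpha)$. Hence
\[
X^{-1}D\mc X=(X^{-1}D\mathcal LY)(Y^{-1}\mathcal MX)
\]
is the CMV matrix obtained by rotating each $\alpha_j$ through a deterministic angle, and it has the law of $\mc$. Principal minors are unchanged by diagonal conjugation, so $\E\det[\one_I(\mc)]_k=\E\det[\one_I(D\mc)]_k$.

Choose $w\in\D$ with $\one_I(z)\le Cn^{-1}P(wz)$ on $\bd$. The determinant is monotone on positive semidefinite matrices. It thus suffices to prove, for any fixed unitary $\cU$, that
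\begin{equation}\label{eq:avg}
\int\det[P(wD\cU)]_k\,\rmd D\le1,
\end{equation}
where $d_0,d_k$ are independent and uniform on $\bd$, and the other $d_j$ equal $1$.

Write $\cU$ in blocks, the first block having indices $\{0,k\}$, and let $\Delta=\diag(d_0,d_k)$. The Schur complement formula gives
\[
[(1-wD\cU)^{-1}]_k=(1-\Delta\Gamma)^{-1},\qquad
\Gamma=w\cU_{11}+w^2\cU_{12}(1-w\cU_{22})^{-1}\cU_{21}.
\]
Since $P(a)=(1-a)^{-1}+(1-\bar a)^{-1}-1$, it follows that
\[
[P(wD\cU)]_k=\bigl((1-\Delta\Gamma)^{-1}\bigr)^*(1-\Gamma^*\Gamma)(1-\Delta\Gamma)^{-1}.
\]
The left side is positive definite, so $\|\Gamma\|<1$. Now expand in symmetric powers, as in MacMahon's master theorem:
\[
\det(1-\Delta\Gamma)^{-1}=\sum_{p\ge0}\tr\Sym^p(\Delta\Gamma)=\sum_{p\ge0}\sum_{j=0}^pd_0^{\,j}d_k^{\,p-j}(\Sym^p\Gamma)_{jj}.
\]
By Parseval's identity, the mean square of this function of $(d_0,d_k)$ is
\[
\sum_{p,j}|(\Sym^p\Gamma)_{jj}|^2\le\sum_p\tr\Sym^p(\Gamma^*\Gamma)=\det(1-\Gamma^*\Gamma)^{-1}.
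\]
This proves \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $\theta\in I\in\cI_n$, then $I\subset I_{1/n}(\theta)$. So Lemma \ref{lem:BV} gives $\mu(R_n^{-1})\le9$, for every sequence of coefficients.

For the other bound, let $I^*$ be the union of $I\in\cI_n$ and its two neighbors on each side, and let $H=\one_{I^*}(\mc)$. Then $H_{kk}=\int_{I^*}|\vphi_k|^2\rmd\mu$. As $H$ is an orthogonal projection, $\sum_k|H_{0k}|^2=H_{00}$. Consequently
\[
\int_IR_n\,\rmd\mu\le\sum_{k=0}^nH_{00}H_{kk}=\sum_{k=1}^n\det[H]_k+\sum_{k=0}^n|H_{0k}|^2\le\sum_{k=1}^n\det[H]_k+\mu(I^*).
\]
Take expectations, apply Lemma \ref{lem:minami} and sum over the $7n$ arcs.
\end{proof}

\subsection{Almost Sure Local Dimensions}

The following description of $\P$ is due to Alberts and Normand \cite{AN}; a related change of measure appears in \cite{BNR}. Let $\F_n=\sigma(\alpha_0,\dots,\alpha_{n-1})$.

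\begin{lemma}\label{lem:bias}
Under $\P$ the variables $a_k(\theta)$ are independent, and $a_k(\theta)$ has density $P$ with respect to the uniform law on $\{|a|=r_k\}$.
\end{lemma}

\begin{proof}
For fixed $\theta$, the $Q$-conditional law of $a_n(\theta)$ given $\F_n$ is uniform on $\{|a|=r_n\}$. Hence $\mu_n(f)$ is a bounded martingale for continuous $f$. Its limit is $\mu(f)$ by \eqref{eq:jackson}, so $\E[\mu\mid\F_n]=\mu_n$. For bounded measurable $F$ this gives
\[
\E_\P F(a_0,\dots,a_{n-1})=\int\E\Bigl[F(a_0,\dots,a_{n-1})\prod_{k<n}P(a_k)\Bigr]\frac{\rmd\theta}{2\pi},
\]
and on the right the $a_k$ are independent and uniform on their circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} under Assumption \ref{as:phase}]
By Theorem \ref{th:sharp} and Borel--Cantelli, $\P$-almost surely
\begin{equation}\label{eq:loglog}
\log\mu(I_{1/n}(\theta))=-\log K_n(\theta)+O(\log\log n)\qquad\text{along }n=2^j.
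\end{equation}
By Lemma \ref{lem:bias} and \eqref{eq:mom}, the increments of $M_n$ are independent and centered, with variances at most $4\ell_k$. Moreover $\sum_k\ell_k(1+L_{k+1})^{-2}\le1$. If $L_n\to\infty$, Kolmogorov's strong law gives $M_n=o(L_n)$, and otherwise $M_n$ converges. In both cases, for each $\eta\in(0,1/2)$ we have $|M_k|\le\eta L_k+O(1)$ almost surely.

Now compare $K_n=\sum_{k\le n}e^{-L_k-M_k}$ with $A_n=\sum_{k\le n}e^{-L_k}$. The terms with $L_k>2\log n$ contribute $O(1)$ to either sum. The other terms, the first of which equals $1$, agree up to factors $O(n^{2\eta})$. Thus $K_n=n^{o(1)}A_n$. Together with \eqref{eq:loglog} this proves \eqref{eq:law} along powers of two, and hence for all $n$ since $A_{2n}\le2A_n$. The dimensions follow from Section \ref{sec:dim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
The hypotheses give $L_n=\frac2\beta\log n+O(1)$. By Skorokhod embedding and \eqref{eq:mom}, we can write $-M_n=\widetilde W_{\tau_n}$ for a Brownian motion $\widetilde W$. Here the $\tau_{k+1}-\tau_k$ are independent, with means $2r_k^2+O(r_k^4)$ and second moments $O(r_k^4)$. So $\tau_n=\frac4\beta\log n+O(1)$ almost surely. Define $W$ by $\widetilde W_{4s/\beta}=2\beta^{-1/2}W_s$.

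Almost surely, $W$ oscillates by $O(\log t)$ on subintervals of $[0,2t]$ of bounded length. Therefore, uniformly over integers $0\le j\le t+1$,
\[
\log\sum_{e^j\le k<e^{j+1}}|\vphi_k|^2=\Bigl(1-\frac2\beta\Bigr)j+\frac2{\sqrt\beta}W_j+O(\log t).
\]
The logarithm of a sum of $O(t)$ positive terms is within $O(\log t)$ of the logarithm of the largest. We conclude by \eqref{eq:loglog} and monotonicity in the radius.
\end{proof}

\section{Independent Verblunsky Coefficients without Symmetry}\label{sec:cent}

\subsection{Main Steps}

We now enforce Assumption \ref{as:cent}. The theorem follows from three statements. The first is the main one.

\begin{proposition}\label{prop:off}
There is a deterministic Borel set $\cR$ of Hausdorff dimension zero with the following property. Almost surely on the event that $L_k\le k^2$ for all large $k$, the relation \eqref{eq:law} holds for $\mu$-a.e.\ $\theta\notin\cR$.
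\end{proposition}

\begin{proposition}\label{prop:wegner}
If $S$ is a deterministic Borel set of Hausdorff dimension zero, then $\mu(S)=0$ almost surely on $\{d_->0\}$.
\end{proposition}

\begin{lemma}\label{lem:huge}
If $L_n>n^2$ for infinitely many $n$, then $d_-=0$ and $\mu$ is carried by a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For such $n$ we have $A_{\lfloor\exp(n^2)\rfloor}\le n+2$, so $d_-=0$. Outside the $n$ disks of radius $e^{-n/4}$ around the zeros of $\Phi_n$ we have $|\Phi_n|^2\ge e^{-n^2/2}$. Since $\mu(|\Phi_n|^2)\le e^{-n^2}$, these disks carry all but $e^{-n^2/2}$ of the mass. Their upper limit along the subsequence has full measure and dimension zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} under Assumption \ref{as:cent}]
By Lemma \ref{lem:huge} we may restrict to the event that $L_k\le k^2$ for large $k$. If $d_->0$, the two propositions give \eqref{eq:law} for $\mu$-a.e.\ $\theta$, and Section \ref{sec:dim} applies. If $d_-=0$, then $\mu$ is carried by the union of $\cR$ and the set where \eqref{eq:law} holds. Both have Hausdorff dimension zero.
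\end{proof}

To prove Proposition \ref{prop:off}, fix $\sigma\in(0,1/100)$. Constants may now depend on $\sigma$ and $Q$. The letter $N$ always denotes a sufficiently large power of two, and we put
\[
\eps=N^{-\sigma},\qquad b=\text{the power of two in }(\eps^6N/2,\ \eps^6N].
\]
We cut $\{N,\dots,2N-1\}$ into \emph{blocks} $J=\{m,\dots,m+b-1\}$.

\subsection{Evolution Within a Block}

\begin{lemma}\label{lem:quiet}
For each block $J$ there is an event of probability at least $1-C\eps$ on which, for all $k\in J$ and all $\theta$,
\[
|M_k-M_m|+|V_k-V_m|+|K_k/K_m-1|+\dist\bigl(u_k-u_m-(k-m)\theta,\ 2\pi\mathbb Z\bigr)\le C_0\eps.
\]
\end{lemma}

\begin{proof}
Let $m_0=m-\lceil b/\eps\rceil$ and $\tilde J=\{m_0,\dots,m+b-1\}$. Then
\[
\sum_{k\in\tilde J}\bigl(|\E\alpha_k|+\E|\alpha_k|^2\bigr)\le C\eps^5.
\]
So the event $\cE_0=\{\sum_{\tilde J}|\alpha_k|^2\le\eps^4\}$ has probability at least $1-C\eps$. On it, $\alpha_k$ equals $\tilde\alpha_k=\alpha_k\one_{\{|\alpha_k|\le\eps^2\}}$ for all $k\in\tilde J$. Note that $\sum_{\tilde J}|\E\tilde\alpha_k|\le C\eps^3$.

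For $k\in\tilde J$, let $(q_k,p_k)$ be the second row of the product of the matrices in \eqref{eq:szego} with coefficients $\tilde\alpha_{k-1},\dots,\tilde\alpha_{m_0}$. These are polynomials of degree at most $N$, and on $\cE_0$
\[
\Phi_k^*/\Phi_{m_0}^*=p_k+q_kB_{m_0}.
\]
Fix $z\in\bd$ and apply the product to $(\pm1,1)^t$. Each matrix preserves the property that the two entries have equal nonzero modulus. Hence
\[
p_k(z)\pm q_k(z)=\prod_{j=m_0}^{k-1}(1-\tilde\alpha_j\zeta_j),
\]
with $\F_j$-measurable $\zeta_j\in\bd$. On $\cE_0$, the logarithm of this product is $-\sum_j(\tilde\alpha_j-\E\tilde\alpha_j)\zeta_j+O(\eps^3)$. The sum is a martingale with increments at most $2\eps^2$ and total conditional variance at most $C\eps^5$. By Freedman's inequality \cite{Freedman}, its maximal modulus exceeds $\eps$ with probability at most $4e^{-c/\eps}$.

Take a union bound over both signs and the $7N$th roots of unity. By Bernstein's inequality, the supremum on $\bd$ of a polynomial of degree at most $N$ is at most twice its maximum over these roots. Thus, with probability at least $1-C\eps$, we have $|p_k-1|+|q_k|\le C\eps$ on $\bd$, and
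\[
\Phi_k^*/\Phi_{m_0}^*=1+O(\eps)\ \text{ on }\bd,\qquad L_k-L_{m_0}=O(\eps),\qquad\text{for all }k\in\tilde J.
\]
The bounds for $M_k=-\log|\Phi_k^*|^2-2L_k$ and for $B_k=z^{k+1}\overline{\Phi_k^*}/\Phi_k^*$ follow. For $k\in J$ we also get $K_k-K_m\le Cb|\vphi_m|^2$, while the indices from $m_0$ to $m$ give $K_m\ge c(b/\eps)|\vphi_m|^2$. Finally, $1\le A_k/A_m\le(k+1)/(m+1)\le1+\eps$.
\end{proof}

\subsection{The Resonant Set}

Let $w$ be either of the functions $P-1$ and $\xi P$ on $\D$. By \eqref{eq:mom}, $\langle w\rangle_r=0$ and $\langle|w|\rangle_r\le2$ for every $r$. Near the origin $w(a)=2\Re a+O(|a|^2)$. Hence $\langle|w-2\Re a|\rangle_r\le Cr^2$ for all $r<1$. It follows that the deterministic function
\[
w_k(u)=\E\,w(\alpha_ke^{iu})
\]
is defined for a.e.\ $u$, has mean zero, and satisfies
\begin{equation}\label{eq:wk}
\|w_k\|_{L^1}\le C\bigl(|\E\alpha_k|+\E|\alpha_k|^2\bigr)\le C/k.
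\end{equation}
Let $s$ be the periodic sawtooth equal to $\frac12-\frac{x}{2\pi}$ on $[0,2\pi)$. Then
\[
S_k(u)=(s*w_k)(u)=\int_0^{2\pi}s(u-v)w_k(v)\,\rmd v
\]
is a periodic primitive of $w_k$. The next lemma is a discrepancy estimate in the style of Erd\H{o}s and Tur\'an. Zero-dimensional exceptional sets arise in a similar way for deterministic coefficients with Coulomb-type decay \cite{Damanik}.

\begin{lemma}\label{lem:res}
There is a deterministic open set $\cR_N$, meeting at most $CN^{20\sigma}$ arcs of $\cI_N$, such that
\[
\Bigl|\sum_{k\in J}S_k(x+k\theta+e_k)\Bigr|\le C\eps\,\frac bN
\]
for both choices of $w$, all blocks $J$, all $\theta\notin\cR_N$, and all real $x$ and $e_k$ with $|e_k|\le C_0\eps$.
\end{lemma}

\begin{proof}
Put $\delta=C_0\eps$. Let $t_1$ be the continuous function that equals $s$ outside $[-\delta,\delta]$ and is linear inside. For $|y|\le\pi$ and $|e|\le\delta$ we have
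\[
|s(y+e)-t_1(y)|\le t_2(y):=\delta+(2-|y|/\delta)_+.
\]
Both $t_1$ and $t_2$ are bounded and $C/\eps$-Lipschitz, and their means are $O(\eps)$. Apply Jackson's theorem to each, and add $C\eps$ to the second approximant. This gives real trigonometric polynomials $s_1,s_2$ of degree at most $\eps^{-2}$, bounded by $C$ and with means $O(\eps)$, such that $|s(y+e)-s_1(y)|\le s_2(y)$. Therefore
\[
|S_k(y+e)-(s_1*w_k)(y)|\le(s_2*|w_k|)(y).
\]
Expanding in Fourier series and using \eqref{eq:wk}, we bound the sum in the lemma by $C\frac bN(\eps+\sum_q|q(\theta)|)$. Here $q$ runs over the polynomials
\[
q(\theta)=\frac Nb\sum_{k\in J}\widehat{v_k}(j)e^{ij(k-m)\theta},\qquad1\le j\le\eps^{-2},
\]
in which $(v_k)$ is either $(w_k)$ or $(|w_k|)$. Let $\cR_N$ be the union of the sets $\{|q|>\eps^3\}$ over all such $q$, all blocks and both choices of $w$. The required inequality then holds off $\cR_N$.

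There are at most $C\eps^{-8}$ polynomials $q$ in total. By \eqref{eq:wk}, each satisfies $\int|q|^2\rmd\theta\le C/b$ and $\|q'\|_\infty\le C\eps^{-2}b\le C\eps^4N$. So $|q|\ge\eps^3/2$ on every arc of $\cI_N$ that meets $\{|q|>\eps^3\}$. The number of such arcs is at most $CN\eps^{-6}/b\le C\eps^{-12}$.
\end{proof}

Define
\[
\cR^\sigma=\{\theta:\dist(\theta,\cR_N)<N^{\sigma-1}\text{ for infinitely many }N\}.
\]
By Lemma \ref{lem:res} its Hausdorff dimension is at most $20\sigma/(1-\sigma)$. We take $\cR=\bigcap_{i>100}\cR^{1/i}$. It then suffices to prove the property in Proposition \ref{prop:off} with $\cR^\sigma$ in place of $\cR$.

\subsection{Asymptotics Under the Bernstein--Szeg\H{o} Measures}

Let $n$ be a large power of two. Put $T=T_n=(\log n)^{3/4}$, and let $k_0$ be the power of two in $[(\log n)^{1/4},2(\log n)^{1/4})$. Define the good and the nonresonant sets by
\begin{align*}
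G_n&=\{\theta:|M_n|\le2T,\ V_n\le3T\},\\
U_n&=\{\theta:\dist(\theta,\cR_N)\ge1/N\text{ for all }N\in[k_0,n]\}.
\end{align*}

\begin{lemma}\label{lem:key}
With $\cE=\{L_{k_0}\le k_0^2\}$, we have $\E[\one_\cE\,\mu_n(U_n\setminus G_n)]\le C(\log n)^{-\sigma/8}$.
\end{lemma}

\begin{proof}
Choose smooth functions $h,g:\R\to[0,1]$ as follows. The function $h$ equals $1$ on $[-T,T]$ and vanishes outside $[-2T,2T]$. The function $g$ is nonincreasing, equals $1$ on $(-\infty,2T]$ and vanishes on $[3T,\infty)$. We may assume $|h'|,|g'|\le C/T$ and $|h''|\le C/T^2$. For $k_0\le k\le n$ set
\[
\chi_k(\theta)=\min_{k_0\le N\le k}\min\bigl(1,N\dist(\theta,\cR_N)\bigr).
\]
This function is $k$-Lipschitz and nonincreasing in $k$. For $N\le k<2N$ it does not depend on $k$ and vanishes on $\cR_N$. Define the $\F_k$-measurable functions
\[
f_k=\one_\cE\,\chi_k\,\bigl(1-h(M_k)g(V_k)\bigr),\qquad
\tilde f_k=-\one_\cE\,\chi_k\,h'(M_k)g(V_k).
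\]
On $\cE$, the bounds \eqref{eq:apriori} give $|M_{k_0}|\le4k_0^2\le T$ and $V_{k_0}\le T$. So $f_{k_0}=0$. Since $f_n\ge\one_\cE\one_{U_n\setminus G_n}$, it is enough to bound $\E\mu_n(f_n)$.

\emph{One step.} If $h(M_{k+1})\ne0$, then $V_{k+1}\le\max(V_k,2T)$ by \eqref{eq:apriori}, and so $g(V_{k+1})\ge g(V_k)$. Taylor's formula now gives
\[
f_{k+1}\le\one_\cE\,\chi_k\bigl(1-h(M_k+\xi(a_k))g(V_k)\bigr)\le f_k+\tilde f_k\,\xi(a_k)+CT^{-2}\xi(a_k)^2.
\]
Integrate against $\rmd\mu_{k+1}=P(a_k)\rmd\mu_k$. By \eqref{eq:unif} and \eqref{eq:mom}, the last term contributes at most $CT^{-2}|\alpha_k|^2$, however close $\alpha_k$ is to the circle. Since $\alpha_k$ is independent of $\F_k$, we obtain
\begin{equation}\label{eq:step}
\E\mu_{k+1}(f_{k+1})-\E\mu_k(f_k)\le\E Z_k^{(1)}+\E Z_k^{(2)}+\frac{C}{T^2k}.
\end{equation}
Here $Z_k^{(1)}$ and $Z_k^{(2)}$ are the values of
\[
Z_k=\int F_k\,w_k(u_k)\,\rmd\mu_k=\int\frac{F_k}{K_k}\,(S_k\circ u_k)'\,\frac{\rmd\theta}{2\pi}
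\]
for $(F_k,w)=(f_k,P-1)$ and $(F_k,w)=(\tilde f_k,\xi P)$ respectively. The second expression for $Z_k$ uses \eqref{eq:CD}. The use of Fubini's theorem is justified by $\mu_k(|w(a_k)|)\le2$. By \eqref{eq:unif} and \eqref{eq:wk} we also have, for every realization,
\begin{equation}\label{eq:sure}
\mu_k(|w_k(u_k)|)\le C/k,\qquad|Z_k|\le C/k.
\end{equation}

\emph{Cancellation in a block.} Fix a block $J\subset[N,2N)$ with $k_0\le N<n$, and let $\phi=F_m/K_m$. This is a Lipschitz function that vanishes on the open set $\cR_N$. Since $|V_m'|/K_m=|(1/K_m)'|$, Lemmas \ref{lem:BV} and \ref{lem:BV2} give
\[
\int|\phi'|\le C\int|(1/K_m)'|+Cm\int\frac1{K_m}+\frac CT\int_{\{|M_m|\le2T\}}\frac{|M_m'|}{K_m}\le C\log N.
\]
On the event of Lemma \ref{lem:quiet} we have $|F_k/K_k-\phi|\le C\eps/K_k$ for $k\in J$. By \eqref{eq:sure}, replacing $F_k/K_k$ by $\phi$ changes $Z_k$ by $O(\eps/N)$. We then integrate by parts to get
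\[
\Bigl|\sum_{k\in J}Z_k\Bigr|\le\int|\phi'|\,\Bigl|\sum_{k\in J}S_k(u_k)\Bigr|\,\rmd\theta+C\eps\frac bN\le C\eps\frac bN\log N.
\]
The last inequality is Lemma \ref{lem:res}, applied at each $\theta\notin\cR_N$ with $x=u_m(\theta)-m\theta$. The complementary event has probability at most $C\eps$, and on it the sum is at most $Cb/N$ by \eqref{eq:sure}. Adding over the $N/b$ blocks, we find
\[
\Bigl|\sum_{N\le k<2N}\E Z_k\Bigr|\le CN^{-\sigma}\log N.
\]
Summing \eqref{eq:step} over $k_0\le k<n$ therefore yields
\[
\E\mu_n(f_n)\le Ck_0^{-\sigma/2}+CT^{-2}\log n\le C(\log n)^{-\sigma/8}.\qedhere
\]
\end{proof}

\subsection{Passing to the Spectral Measure}

\begin{proof}[Proof of Proposition \ref{prop:off}]
Fix an integer $p>8/\sigma$ and let $n_j=2^{j^p}$, so that $n_{j+1}=n_j^{1+o(1)}$. By Lemma \ref{lem:key}, almost surely on the event that $L_k\le k^2$ for large $k$,
\begin{equation}\label{eq:summable}
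\sum_j\mu_{n_j}(U_{n_j}\setminus G_{n_j})<\infty,
\end{equation}
the sum being over large $j$. From now on we fix such a realization of the coefficients.

By \eqref{eq:jackson} and Kantorovich--Rubinstein duality, an auxiliary probability space carries points $\theta\sim\mu$ and $\theta_j\sim\mu_{n_j}$ such that $\dist(\theta,\theta_j)$ has mean at most $C/n_j$. Put $\delta_j=(\log n_j)/n_j$. By Borel--Cantelli, $\dist(\theta,\theta_j)\le\delta_j$ for all large $j$. If moreover $\theta\notin\cR^\sigma$, then for large $j$ and all $N\in[k_0(n_j),n_j]$,
\[
\dist(\theta_j,\cR_N)\ge N^{\sigma-1}-(\log N)/N\ge1/N.
\]
Thus $\theta_j\in U_{n_j}$ eventually, and by \eqref{eq:summable} also $\theta_j\in G_{n_j}$ eventually.

Let $\nu_i\le\mu$ be the unnormalized law of $\theta$ on the event that $\theta_j\in G_{n_j}$ and $\dist(\theta,\theta_j)\le\delta_j$ for all $j\ge i$. The increasing limit of the $\nu_i$ dominates the restriction of $\mu$ to $\bd\setminus\cR^\sigma$. It is therefore enough to prove \eqref{eq:law} at $\nu_i$-a.e.\ point $x$, for each fixed large $i$.

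\emph{Upper bound.} Let $n=n_j$ with $j\ge i$. On $G_n$ we have $|\vphi_n|^{-2}\le e^{L_n+2T_n}$, so
\[
\nu_i(I_{1/n}(x))\le\mu_n(G_n\cap I_{2\delta_j}(x))\le\delta_je^{L_n+2T_n}.
\]
By the Besicovitch differentiation theorem, $\nu_i(I_r(x))/\mu(I_r(x))$ has a positive limit as $r\to0$, for $\nu_i$-a.e.\ $x$. For such $x$ we get $\mu(I_{1/n_j}(x))\le n_j^{-1+o(1)}e^{L_{n_j}}$. Now let $n$ be arbitrary, with $n_j\le n<n_{j+1}$. Then $A_n\le n_i+\sum_{l=i}^jn_{l+1}e^{-L_{n_l}}$, and so
\[
A_n\,\mu(I_{1/n}(x))\le n_i+\sum_{l=i}^jn_{l+1}e^{-L_{n_l}}\mu(I_{1/n_l}(x))\le n^{o(1)}.
\]

\emph{Lower bound.} Again let $n=n_j$ with $j\ge i$. On $G_n$ we have $K_n\le A_ne^{3T_n}$. By Lemma \ref{lem:BV}, $G_n$ meets at most $9A_ne^{3T_n}$ arcs of $\cI_n$. So $\nu_i$ is carried by at most $C(\log n)A_ne^{3T_n}$ arcs of $\cI_n$. Those among them with $\mu(I)<A_n^{-1}e^{-4T_n}$ have total mass at most $C(\log n)e^{-T_n}$, which is summable along $(n_j)$. By Borel--Cantelli, $\mu(I_{1/n_j}(x))\ge n_j^{-o(1)}/A_{n_j}$ for $\nu_i$-a.e.\ $x$. This extends to $n_j\le n<n_{j+1}$ because $A_{n_{j+1}}\le(n_{j+1}/n_j)A_n$.
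\end{proof}

\subsection{Deterministic Sets of Dimension Zero}

\begin{proof}[Proof of Proposition \ref{prop:wegner}]
From $\Phi_{k+1}^*=(1-a_k)\Phi_k^*$ we get, at each point of $\bd$,
\[
\E|\Phi_n|^2\le\prod_{k<n}\bigl(1+2|\E\alpha_k|+\E|\alpha_k|^2\bigr)\le(n+1)^C.
\]
Also $\|\Phi_n\|_\infty^2\le(n+1)\int|\Phi_n|^2\rmd\theta/2\pi$. By Borel--Cantelli there is a constant $\kappa>0$ such that almost surely $\sum_{k\le n}k\|\Phi_k\|_\infty\le n^\kappa$ for all large $n$. For $d\in(0,1)$ and $n_0\ge1$, let $\cE_1$ be the event that this inequality and $A_n\ge n^d$ both hold for all $n\ge n_0$. Countably many such events cover $\{d_->0\}$ up to a null set.

Fix a point $x$. The elementary inequality
\[
e^{\xi(a)/2}=\frac{1-|a|^2}{|1-a|}\le\frac{1-(\Re a)^2}{1-\Re a}=1+\Re a
\]
shows that $e^{M_k(x)/2}\prod_{j<k}(1+|\E\alpha_j|)^{-1}$ is a positive supermartingale. Put $\Lambda=\max_{k\le n}e^{M_k(x)/2}$. Since $\E\alpha_j=o(1/j)$, the maximal inequality gives $Q(\Lambda>n^{d/4})\le n^{-d/4+o(1)}$, uniformly in $x$.

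Choose $\zeta_k\in\bd$ with $\zeta_k\Phi_k(e^{ix})>0$, and let $\Psi=\sum_{k\le n}\zeta_k\Phi_k$. Then
\[
\mu(|\Psi|^2)=A_n,\qquad\Psi(e^{ix})=\sum_{k\le n}e^{-L_k-M_k(x)/2}\ge A_n/\Lambda.
\]
Suppose that $n\ge n_0$, that $\cE_1$ occurs and that $\Lambda\le n^{d/4}$. Then $A_n/\Lambda\ge1$, and $\|\Psi'\|_\infty\le n^\kappa$ by Bernstein's inequality. So $|\Psi|\ge A_n/(2\Lambda)$ on $I_r(x)$ for $r=n^{-\kappa}/2$, whence
\[
\mu(I_r(x))\le4\Lambda^2/A_n\le4n^{-d/2}.
\]
It follows that the deterministic measure $\E[\one_{\cE_1}\mu(\cdot)]$ gives mass at most $Cr^c$ to every arc of radius $r$, for some $c>0$. Such a measure vanishes on $S$.
\end{proof}

\section{The Role of the Hypotheses}\label{sec:ex}

\subsection{The Circular $\beta$ Regime}

\begin{proof}[Proof of Corollary \ref{cor:beta}]
For $p=2,3$ the variance of $|\alpha_k|^p$ is $O(1/k)$. By Kolmogorov's strong law,
\begin{equation}\label{eq:slln}
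\sum_{k<n}\bigl(|\alpha_k|^p-\E|\alpha_k|^p\bigr)=o(\log n)\quad\text{almost surely.}
\end{equation}
Let $E_n$ be the left side of \eqref{eq:iff}, which is nonnegative and nondecreasing. Then $e^{-L_k}=k^{-2/\beta+o(1)}e^{-E_k}$. With $d=\max(0,1-2/\beta)$, this gives $d_+\le d$, and $d_-=d_+=d$ if \eqref{eq:iff} holds.

Suppose instead that $\beta>2$ and that $E_m\ge\eta\log m$ for some $\eta>0$ and infinitely many $m$. For these $m$ and $n=\lfloor m^{1+\eta}\rfloor$,
\[
A_n\le m^{d+o(1)}+m^{-\eta}n^{d+o(1)}=m^{d+o(1)},
\]
so $d_-\le d/(1+\eta)<d$. Theorem \ref{th:main} now gives the claims about dimension. Finally, if $\sup_k|\alpha_k|<1$, then $E_n=O(\sum_{k<n}|\alpha_k|^3)$, and the last assertion follows from \eqref{eq:slln}.
\end{proof}

\subsection{Examples}

In each example the coefficients are independent, and the formulas define them for all large $k$. The remaining coefficients are zero.

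\begin{example}[The variance does not determine the dimension]
Fix $r\in(0,1)$ and $\beta>2$. Take uniform phases, with $r_k=r$ with probability $2/(\beta r^2k)$ and $r_k=0$ otherwise. Then $\E|\alpha_k|^2=2/(\beta k)$, and the strong law gives
\[
d_-=d_+=\max\Bigl(0,\ 1+\frac{2\log(1-r^2)}{\beta r^2}\Bigr).
\]
As $r$ varies, this takes every value in $[0,1-2/\beta)$.
\end{example}

\begin{example}[A third moment condition is not enough]\label{ex:barrier}
Take uniform phases, with $r_k^2=1-e^{-k}$ with probability $1/(k\log k)$ and $r_k^2=2/(\beta k)$ otherwise. Then $\E|\alpha_k|^2\sim2/(\beta k)$ and $\E|\alpha_k|^3=o(1/k)$. However, $\ell_k=k$ infinitely often, and for such $k$ we have $A_{\lfloor e^k\rfloor}\le k+2$. So the Hausdorff dimension is $0$ for every $\beta$.

Consequently, Theorem 1.4 of \cite{AN}, as stated in the arXiv version, needs an additional hypothesis. The truncation in Section 4.2 of that paper uses that $\sup_k|\alpha_k|<1$ almost surely. This is true for the $\cb$, but it does not follow from the moment conditions.
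\end{example}

\begin{example}[The mean cannot be $O(1/k)$]
Let $\beta>2$ and $\alpha_k=1/k\pm\sqrt{2/(\beta k)}$, with fair signs. Then $d_-=1-2/\beta>0$. As the coefficients are real, $B_k(1)=1$ and
\[
|\vphi_n(1)|^2=\prod_{k<n}\frac{1-\alpha_k}{1+\alpha_k}=n^{-2+o(1)}\quad\text{almost surely.}
\]
So $K_n(0)$ is bounded. The Szeg\H{o} quadratures with a node at $z=1$ converge weakly to $\mu$, which therefore has an atom there.
\end{example}

\begin{example}[The variance condition cannot be deleted]
Let $N_j=2^{j!}$ and $b_j=\lceil4\log N_j\rceil$. Put $\alpha_k=\pm1/2$, with fair signs, for $N_j\le k<N_j+b_j$, and $\alpha_k=0$ otherwise. Since $4\log(4/3)>1$, we have $A_{N_j^2}\le3N_j$ for large $j$, so $d_-\le1/2$.

Normalize the matrices in \eqref{eq:szego} to have determinant of modulus one. For $\alpha_k=0$ they are unitary on $\bd$. At $z=1$, the matrices for $+1/2$ and $-1/2$ are inverse to each other. So the logarithm of the norm of a random product of $q$ of them has mean $O(\sqrt q)$. Given $\eta\in(0,1/36)$, choose first $q$ and then an open arc $I$ around $0$ such that the supremum of this logarithm over $I$ has mean at most $\eta q$. By the law of large numbers and $\sum_{i\le j}b_i\sim4\log N_j$, almost surely
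\[
n^{-9\eta}\le|\vphi_n|^{-2}\le n^{9\eta}\quad\text{on $I$, for all large $n$.}
\]
Applying \eqref{eq:jackson} to a fixed bump function gives $\mu(I)\ge cn^{-9\eta}-C/n$, so $\mu(I)>0$. Applying it to tent functions of width comparable to $r=n^{-1/2}$ gives $\mu(I_r(x))\le Cr^{1-18\eta}$ for $x\in I$ and small $r$. Hence no set of dimension at most $1/2$ carries $\mu$. The dimension formula thus fails for independent, symmetric, uniformly bounded coefficients in general.
\end{example}

\end{document}
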